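\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Unramified Brauer groups]
{Unramified Brauer groups of groups of order $p^5$ via projective representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of the theorem of Moravec and of Hoshi, Kang and Kunyavski\u\i\ that a group
of order $p^5$, $p>3$, has nontrivial unramified Brauer group exactly when it lies in the isoclinism
family $\Phi_{10}$, and that the number of these groups is $\gcd(p-1,4)+\gcd(p-1,3)+1$.
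The proof uses only textbook facts and does not depend on the classification of groups of order $p^5$.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
Noether's problem asks whether the field of invariants $\CC(V)^G$ of a faithful complex representation $V$
of a finite group $G$ is rational over $\CC$. Saltman \cite{Sal84} obtained the first counterexamples by showing
that the unramified Brauer group of this field can be nonzero. Bogomolov \cite{Bog88} identified that group with
$$
\B_0(G)=\bigcap_{H\le G\ \text{abelian}}\ker\bigl(\HH^2(G,\CC^\times)\to\HH^2(H,\CC^\times)\bigr),
$$
now called the {\it Bogomolov multiplier} of $G$. Coefficients in $\mathbb{Q}/\mathbb{Z}$ give the same group.

Groups of order $p^5$ with $\B_0(G)\ne0$ were discovered by Moravec \cite{Mor11} by computer, and Hoshi and
Kang \cite{Hos11} found examples for every odd prime $p$. The complete answer is due to Moravec \cite{Mor12} and,
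independently, to Hoshi, Kang and Kunyavski\u\i\ \cite{Hos13}. It is stated in terms of the family $\Phi_{10}$ of
James \cite{Jam80}. For $p>3$ and $s,t\in\FF_p$, put
\begin{equation}
\label{eq:pres}
\begin{split}
G(s,t)=\langle a,b,c,d,e\mid{}& [b,a]=c,\ [c,a]=d,\ [d,a]=[c,b]=e,\\
& a^p=e^s,\ b^p=e^t,\ c^p=d^p=e^p=1\rangle,
\end{split}
\end{equation}
where all other pairs of generators are understood to commute. Then $\Phi_{10}$ is the family of groups isoclinic
to $G(0,0)$, which is James's group $\Phi_{10}(1^5)$ in the presentation used in \cite[Section 2]{Hos13}.
We prove the result in the following form.

\begin{theorem}[cf.\ \cite{Mor12,Hos13}]
\label{t:main}
For a group $G$ of order $p^5$, $p>3$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\B_0(G)\neq0$.
\item[(b)] $G$ has nilpotency class $4$ and has no abelian subgroup of index $p$.
\item[(c)] $G$ belongs to $\Phi_{10}$.
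\end{enumerate}
Up to isomorphism, exactly $\gcd(p-1,4)+\gcd(p-1,3)+1$ groups of order $p^5$ satisfy these conditions.
\end{theorem}

Both original proofs start from James's list and show that $\B_0$ vanishes on the nine other families by a case
analysis. This is done by calculations in the nonabelian exterior square in \cite{Mor12}, and by rationality
theorems and a seven-term exact sequence in \cite{Hos13}. Here all nine families are disposed of by one dimension
count. A nonzero element of $\B_0(G)$ gives a twisted group algebra with one matrix block for each conjugacy class
of $G$, and each block has size at least $p$. Hence $G$ has at most $p^3$ conjugacy classes, and (b) follows in a few
lines. For the converse we write down a nonzero element of $\B_0(G)$ by means of two $p\times p$ matrices. The number
of groups, which the earlier proofs take from James's list, is also derived directly.

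The closest earlier approach is that of Jezernik and Moravec \cite{Jez15}, and the idea of using the number $k(G)$
of conjugacy classes is theirs. They proved that $\B_0(G)=0$ for every finite $p$-group with
$k(G)/|G|>(2p^2+p-2)/p^5$, and checked in James's tables that this covers the families other than $\Phi_{10}$. Their
sharp bound rests on a structure theory of minimal groups with nonzero multiplier, developed with the help of
classifications of groups of order up to $p^7$. Our point is that the cruder threshold $1/p^2$ is enough, and that it
is an immediate consequence of Schur's theory of projective representations \cite{Sch04}.

Two further ingredients have precedents. That abelian subgroups of a group of order $p^5$ in $\Phi_{10}$ become cyclic
modulo $\gamma_3(G)$ is the key observation of \cite[Lemmas 2.1 and 2.2]{Hos13}, see also \cite{Hos11}. We prove it without
normal form calculations, and our matrices replace the five-term exact sequence and the Schur multiplier used there.
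Our choice of generators is the usual one in Blackburn's theory of groups of maximal class \cite{Bla58}. For such
groups, Fern\'andez-Alcober and Jezernik \cite{Fer16} have a criterion for $\B_0(G)=0$ that applies to all orders.
None of these results is assumed below.

\subsection*{Notations}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$; longer commutators are left-normed. The terms of the lower central
series of $G$ are denoted by $\gamma_i=\gamma_i(G)$. Two groups are {\it isoclinic} \cite{Hal40} if there are isomorphisms
between their central quotients and between their derived subgroups that are compatible with the commutator maps
$G/Z(G)\times G/Z(G)\to\gamma_2(G)$.

\section{Projective representations of a group}
\label{s:proj}

\noindent
This section contains one criterion for the vanishing of $\B_0(G)$ and one for its nonvanishing. Background can be
found in \cite{Kar85}; the cohomology classes that make up $\B_0(G)$ were studied in this setting by Higgs \cite{Hig90}.

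Let $G$ be a finite group and $\omega\colon G\times G\to\CC^\times$ a $2$-cocycle. The {\it twisted group algebra}
$\CC^\omega G$ has a basis $(u_g)_{g\in G}$ with $u_gu_h=\omega(g,h)u_{gh}$. By Maschke's theorem it is semisimple.
The next proof is Schur's count of its simple modules, in the special case that we need.

\begin{proposition}
\label{p:count}
If $G$ is a finite $p$-group with $\B_0(G)\ne0$, then $k(G)\le|G|/p^2$.
\end{proposition}

\begin{proof}
Let $\omega$ represent a nonzero element of $\B_0(G)$, and write
$$R=\CC^\omega G\cong M_{n_1}(\CC)\times\dots\times M_{n_r}(\CC).$$
Taking determinants of $u_gu_h=\omega(g,h)u_{gh}$ in the $i$-th factor shows that $\omega^{n_i}$ is a coboundary.
The order of the class of $\omega$ divides $|G|$ and is not $1$, so $p$ divides $n_i$. Thus
$|G|=\sum n_i^2\ge rp^2$.

It remains to see that $r=\dim Z(R)$ equals $k(G)$. Let $g\in G$ act on $R$ as conjugation by $u_g$. The fixed space
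of this action is $Z(R)$, and $g$ maps the line $\CC u_h$ to $\CC u_{h^g}$. If $g$ and $h$ commute, then $\omega$ is a
coboundary on the abelian group $\langle g,h\rangle$, so $\omega(g,h)=\omega(h,g)$ and $g$ fixes $u_h$. Hence the orbit of
$u_h$ contains exactly one vector from each line $\CC u_{h'}$ with $h'$ conjugate to $h$. Choosing one $h$ in each
conjugacy class, we obtain a basis of $R$ that is permuted by $G$ in $k(G)$ orbits. The orbit sums form a basis of $Z(R)$.
\end{proof}

A homomorphism $\rho\colon G\to\PGL_n(\CC)$ determines a class in $\HH^2(G,\CC^\times)$. This class is zero if and only
if $\rho$ {\it lifts} to a homomorphism $G\to\GL_n(\CC)$, and its restriction to a subgroup $H$ is the class of $\rho|_H$.

\begin{lemma}
\label{l:cyclic}
Suppose that $\rho\colon G\to\PGL_n(\CC)$ does not lift, and that $\rho(H)$ is cyclic for every abelian subgroup $H$ of
$G$. Then $\B_0(G)\ne0$.
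\end{lemma}

\begin{proof}
If $\rho(H)$ is cyclic of order $m$, then a matrix representing a generator can be rescaled so that its $m$-th power
is $1$. Thus $\rho|_H$ lifts, and the class of $\rho$ is a nonzero element of $\B_0(G)$.
\end{proof}

\section{Groups of order $p^5$}
\label{s:p5}

\noindent
Throughout this section $G$ is a group of order $p^5$ with $p>3$, and (a), (b), (c) are the conditions of
Theorem \ref{t:main}. We use freely that commutation induces bilinear maps
$\gamma_i/\gamma_{i+1}\times G/\gamma_2\to\gamma_{i+1}/\gamma_{i+2}$ whose values generate the target, and that elements
generating $G$ modulo $\gamma_2$ generate $G$ \cite[Chapter III]{Hup67}. Recall also that the degree of an irreducible
character $\chi$ of $G$ divides $|G|$ and satisfies $\chi(1)^2\le|G:Z(G)|$, as well as $\chi(1)\le|G:H|$ for every abelian
subgroup $H$ \cite[Chapters 2 and 3]{Isa76}.

\begin{proposition}
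\label{p:ab}
Condition {\rm(a)} implies {\rm(b)}.
\end{proposition}

\begin{proof}
By Proposition \ref{p:count}, $G$ has at most $p^3$ irreducible characters. The squares of their degrees add up to $p^5$,
and one degree is $1$, so some degree exceeds $p$ and is therefore $p^2$. Hence $|Z(G)|=p$, and $G$ has no abelian
subgroup of index $p$. There are fewer than $p^3$ linear characters, so the noncyclic group $G/\gamma_2$ is
$C_p\times C_p$. It follows that $|\gamma_2:\gamma_3|=p$. Thus $\gamma_3$ has order $p^2$ and cannot be central, so $G$
has class $4$.
\end{proof}

Suppose now that $G$ satisfies (b). Then $G/\gamma_2\cong C_p\times C_p$, and $\gamma_2,\gamma_3,\gamma_4$ have orders
$p^3,p^2,p$. Since $[\gamma_2,\gamma_3]\le\gamma_5=1$ and $\gamma_2/\gamma_3$ is cyclic, $\gamma_2$ is abelian. Put
$M=C_G(\gamma_3)$. The quotient $G/M$ is a nontrivial $p$-group of automorphisms of a group of order $p^2$, so $M$ has
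index $p$. By (b), $M$ is not abelian. Call a pair $(a,b)$ {\it admissible} if $a\in G\setminus M$ and
$b\in M\setminus\gamma_2$. Such a pair generates $G$, and we attach to it the elements
$$c=[b,a],\qquad d=[c,a],\qquad e=[d,a].$$

\begin{lemma}
\label{l:structure}
Let $G$ satisfy {\rm(b)}, and let $(a,b)$ be admissible.
\begin{enumerate}
\item[(i)] $\gamma_2=\langle c,d,e\rangle$, $\gamma_3=\langle d,e\rangle$, and
$\gamma_4=\langle e\rangle=\langle[c,b]\rangle=C_{\gamma_2}(a)$.
\item[(ii)] The map $x\mapsto x^p$ is a homomorphism $G\to\gamma_4$ that is trivial on $\gamma_2$.
\item[(iii)] The admissible pairs $(a',b')$ are those with $a'\in a^ib^j\gamma_2$ and $b'\in b^\ell\gamma_2$, where
$i,\ell\in\FF_p^\times$ and $j\in\FF_p$. The elements attached to such a pair satisfy
$e'=e^{i^3\ell}$ and $[c',b']=[c,b]^{i\ell^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\gamma_2=\langle c\rangle\gamma_3$ and $\gamma_3=\langle d,[c,b]\rangle\gamma_4$. As $\gamma_2$ is abelian,
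$a$ and $b$ induce commuting automorphisms of it, so $[c,b,a]=[c,a,b]=1$. Thus $[c,b]\in\gamma_3$ commutes with both $a$
and $b$, and lies in $\gamma_3\cap Z(G)=\gamma_4$. It is nontrivial because $M=\langle b,c\rangle\gamma_3$ is not abelian.
Now $\gamma_3=\langle d\rangle\gamma_4$, and $e\ne1$ because $a\notin M$. Finally, the endomorphism $x\mapsto[x,a]$ of
$\gamma_2$ has image $\langle d,e\rangle=\gamma_3$, so its kernel has order $p$ and equals $\gamma_4$.

(ii) Since $c,d,e$ commute, induction on $n$ gives
\begin{equation}
\label{eq:conj}
b^{a^n}=b\,c^nd^{\binom n2}e^{\binom n3},\qquad c^{a^n}=c\,d^ne^{\binom n2},\qquad d^{a^n}=d\,e^n.
\end{equation}
The element $a^p$ lies in $C_{\gamma_2}(a)=\gamma_4$, so it is central. Taking $n=p>3$, we obtain in turn $e^p=1$, $d^p=1$
and $c^p=1$. Thus $\gamma_2$ has exponent $p$. The Hall--Petrescu formula \cite[III.9.4]{Hup67} gives
$(xy)^p\equiv x^py^p$ modulo $\gamma_2^{\,p}\gamma_p$, and this subgroup is trivial. So $x\mapsto x^p$ is a homomorphism.
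It maps every $a\in G\setminus M$ into $\gamma_4$, and these elements generate $G$.

(iii) The first assertion is clear. Since $[c,b]\in\gamma_4$ and $[d,b]=1$, bilinearity gives $c'\in c^{i\ell}\gamma_3$,
$d'\in d^{i^2\ell}\gamma_4$ and $e'=e^{i^3\ell}$. Since $\gamma_3$ is central in $M$ and $\gamma_2$ is abelian, we also have
$[c',b']=[c^{i\ell},b^\ell]=[c,b]^{i\ell^2}$.
\end{proof}

Call an admissible pair {\it standard} if $[c,b]=e$. By (i) and (iii), any admissible pair becomes standard when $b$ is
replaced by a suitable power. By (ii), a standard pair satisfies $a^p=e^s$ and $b^p=e^t$ for some $(s,t)\in\FF_p^2$, which
we call its {\it type}. All the relations \eqref{eq:pres} then hold in $G$. They define a group of order at most $p^5$, so
$G\cong G(s,t)$.

\begin{proposition}
\label{p:ba}
Condition {\rm(b)} implies {\rm(a)}.
\end{proposition}

\begin{proof}
Choose a standard pair, so that $G$ has the presentation \eqref{eq:pres}. Let $\zeta$ be a primitive $p$-th root of unity,
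and define operators on a complex vector space with basis $(v_x)_{x\in\FF_p}$ by
$$\hat a\,v_x=\zeta^{x^2}v_x,\qquad \hat b\,v_x=v_{x+1}.$$
The commutator $\hat c=[\hat b,\hat a]$ multiplies $v_x$ by $\zeta^{-2x-1}$. Therefore
$$\hat a^p=\hat b^p=\hat c^p=1,\qquad[\hat c,\hat a]=1,\qquad[\hat c,\hat b]=\zeta^{-2}.$$
Modulo scalars, $\hat a,\hat b,\hat c,1,1$ satisfy the relations \eqref{eq:pres}. They define a homomorphism
$\rho\colon G\to\PGL_p(\CC)$ that is trivial on $\gamma_3$. A lift of $\rho$ would send $a$ and $b$ to scalar multiples of
$\hat a$ and $\hat b$, and would turn the relation $[b,a,b]=[b,a,a,a]$ into $\zeta^{-2}=1$. So $\rho$ does not lift.

Let $H\le G$ be abelian. If $H\le M$, then $H\gamma_3$ is abelian and hence a proper subgroup of $M$, so
$|H\gamma_3:\gamma_3|\le p$. If $H\not\le M$, then $H\cap\gamma_2\le\gamma_4$, by Lemma \ref{l:structure}(i) applied to an
element of $H\setminus M$ in the role of $a$; moreover $|H:H\cap\gamma_2|\le p$, since $H\ne G$. In both cases
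$|\rho(H)|\le p$, and Lemma \ref{l:cyclic} applies.
\end{proof}

This proves that (a) and (b) are equivalent. It remains to identify and count the groups that satisfy (b).

\begin{proposition}
\label{p:bc}
Every $G(s,t)$ has order $p^5$ and satisfies {\rm(b)}, and its generators $a,b$ form a standard pair of type $(s,t)$.
Conditions {\rm(b)} and {\rm(c)} are equivalent.
\end{proposition}

\begin{proof}
Let $E$ be the elementary abelian $p$-group with basis $c,d,e$. Form
$\Gamma=\langle a\rangle\ltimes(\langle b\rangle\ltimes E)$, where $a$ and $b$ have infinite order, fix $e$, and act by
$$c^b=ce,\quad d^b=d,\qquad b^a=bc,\quad c^a=cd,\quad d^a=de.$$
The rule for $a$ defines an automorphism of $\langle b\rangle\ltimes E$, because the two actions on $E$ commute and $bc$
acts on $E$ as $b$ does. By \eqref{eq:conj}, which holds in $\Gamma$ as well, $a^p$ is central. So is $b^p$, as it
centralizes $E$ and $(bc)^p=b^pc^pe^{\binom p2}=b^p$. Thus $K=\langle a^pe^{-s},b^pe^{-t}\rangle$ is a central subgroup,
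and it meets $[\Gamma,\Gamma]=E$ trivially. The group $\Gamma/K$ has order $p^5$ and satisfies \eqref{eq:pres}, so it is
$G(s,t)$. It has class $4$ because $e\ne1$. An abelian subgroup of index $p$ would contain $d$, and so would equal the
centralizer $\langle b,c,d,e\rangle$ of $d$, which is not abelian. Hence (b) holds, $M=\langle b,c,d,e\rangle$, and
$(a,b)$ is standard of type $(s,t)$.

Factoring out a central subgroup that meets the derived subgroup trivially changes neither the central quotient, nor
the derived subgroup, nor the commutator map. So all the groups $G(s,t)$ are isoclinic to $\Gamma$, and hence to $G(0,0)$.
This shows that (b) implies (c). Conversely, (b) is preserved by isoclinism. Indeed, the class of a nonabelian $p$-group is
determined by its central quotient, and an abelian subgroup of index $p$ contains the center and is thus detected by the
commutator map. As $G(0,0)$ satisfies (b), it follows that (c) implies (b).
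\end{proof}

\begin{proposition}
\label{p:number}
The groups $G(s,t)$ form $\gcd(p-1,4)+\gcd(p-1,3)+1$ isomorphism classes.
\end{proposition}

\begin{proof}
We have $G(s,t)\cong G(s',t')$ if and only if $G(s,t)$ contains a standard pair of type $(s',t')$. In the notation of
Lemma \ref{l:structure}(iii), the pair $(a',b')$ is standard precisely when $\ell=i^2$. In that case $e'=e^{i^5}$, while
$(a')^p=e^{is+jt}$ and $(b')^p=e^{i^2t}$ by Lemma \ref{l:structure}(ii). The types that occur in $G(s,t)$ are therefore
$$(i^{-4}s+i^{-5}jt,\ i^{-3}t),\qquad i\in\FF_p^\times,\ j\in\FF_p.$$
If $t\ne0$, the first entry is arbitrary, and the only invariant is the class of $t$ in $\FF_p^\times$ modulo cubes.
This gives $\gcd(p-1,3)$ groups. If $t=0$ and $s\ne0$, the only invariant is the class of $s$ modulo fourth powers, which
gives $\gcd(p-1,4)$ groups. The remaining group is $G(0,0)$.
\end{proof}

Propositions \ref{p:ab}, \ref{p:ba}, \ref{p:bc} and \ref{p:number} together prove Theorem \ref{t:main}.

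\begin{thebibliography}{99}

\bibitem{Bla58}
N. Blackburn, {\it On a special class of $p$-groups}, Acta Math. {\bf 100} (1958), 45--92.

\bibitem{Bog88}
F. A. Bogomolov, {\it The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. {\bf 30} (1988), 455--485.

\bibitem{Fer16}
G. A. Fern\'andez-Alcober and U. Jezernik, {\it Bogomolov multipliers of $p$-groups of maximal class}, arXiv:1609.03525.

\bibitem{Hal40}
P. Hall, {\it The classification of prime-power groups}, J. Reine Angew. Math. {\bf 182} (1940), 130--141.

\bibitem{Hig90}
R. J. Higgs, {\it Subgroups of the Schur multiplier}, J. Austral. Math. Soc. Ser. A {\bf 48} (1990), 497--505.

\bibitem{Hos11}
A. Hoshi and M. Kang, {\it Unramified Brauer groups for groups of order $p^5$}, arXiv:1109.2966.

\bibitem{Hos13}
A. Hoshi, M. Kang, and B. E. Kunyavski\u\i, {\it Noether's problem and unramified Brauer groups}, Asian J. Math. {\bf 17} (2013), 689--714.

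\bibitem{Hup67}
B. Huppert, {\it Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Isa76}
I. M. Isaacs, {\it Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{Jam80}
R. James, {\it The groups of order $p^6$ ($p$ an odd prime)}, Math. Comp. {\bf 34} (1980), 613--637.

\bibitem{Jez15}
U. Jezernik and P. Moravec, {\it Universal commutator relations, Bogomolov multipliers, and commuting probability}, J. Algebra {\bf 428} (2015), 1--25; arXiv:1307.6533.

\bibitem{Kar85}
G. Karpilovsky, {\it Projective representations of finite groups}, Marcel Dekker, New York, 1985.

\bibitem{Mor11}
P. Moravec, {\it Unramified Brauer groups of finite and infinite groups}, Amer. J. Math. {\bf 134} (2012), 1679--1704.

\bibitem{Mor12}
P. Moravec, {\it Groups of order $p^5$ and their unramified Brauer groups}, J. Algebra {\bf 372} (2012), 420--427; arXiv:1203.3289.

\bibitem{Sal84}
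D. J. Saltman, {\it Noether's problem over an algebraically closed field}, Invent. Math. {\bf 77} (1984), 71--84.

\bibitem{Sch04}
I. Schur, {\it \"Uber die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. {\bf 127} (1904), 20--50.

\end{thebibliography}

\end{document}
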